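\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathcal E}
\newcommand{\sol}{\mathfrak S}
\newcommand{\eps}{\varepsilon}
\newcommand{\yl}{\underline y}
\newcommand{\yr}{\overline y}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\osc}{\operatorname{osc}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{mainthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\begin{document}

\title[A short proof of the vanishing discount limit]{A short proof of the vanishing discount limit for local perturbations of periodic Hamiltonians on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G(x,p)=H(x,p)-V(x)$, where $H$ is continuous, periodic in $x\in\R$, convex and coercive in $p$, and $V$ is continuous with compact support. Capuzzo Dolcetta and Davini proved that the bounded solutions of $\lambda u+G(x,u')=c(G)$ converge as $\lambda\to0^+$ and identified the limit, under an extra hypothesis in one of three regimes. We give a short proof based on the comparison principle and on convex combinations of subsolutions. The convergence argument involves no optimal curves and no measures. It covers the three regimes at once, includes the periodic case, and does not need the extra hypothesis.
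\end{abstract}

\maketitle

\section*{Introduction}

This paper is about the limit, as $\lambda\to0^+$, of the bounded viscosity solution $u^\lambda_G$ of
\begin{equation}\label{eq:disc}
\lambda u+G(x,u')=c(G)\qquad\text{in }\R,
\end{equation}
where $G(x,p):=H(x,p)-V(x)$. The Hamiltonian $H\in C(\R\times\R)$ is $1$-periodic in $x$, convex and coercive in $p$, and $V\in C_c(\R)$. For $F=G,H$, the \emph{critical value} $c(F)$ is the infimum of the levels $a$ at which $F(x,u')=a$ has a bounded subsolution in $\R$. The \emph{free critical value} $c_f(F)$ is the same infimum with boundedness dropped. The question is whether the family $u^\lambda_G$ selects one solution of the \emph{critical equation}
\begin{equation}\label{eq:crit}
G(x,u')=c(G)\qquad\text{in }\R.
\end{equation}
It was answered by Capuzzo Dolcetta and Davini \cite{CDD}, under an additional hypothesis in one case. Our purpose is to give a much shorter proof.

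Let $u^0_H$ be the limit in the unperturbed problem $V\equiv0$. Its existence, due to \cite{DFIZ}, is reproved below. Let $[\yl,\yr]$ be the convex hull of $\supp V$, with $\yl=\yr=0$ if $V\equiv0$. Set
\begin{gather*}
\E:=\{x\in\R:\ \min_pG(x,p)=c(G)\},\\
[p^-_H(x),p^+_H(x)]:=\{p\in\R:\ H(x,p)\le c(G)\},\qquad P^\pm:=\int_0^1p^\pm_H(x)\,dx .
\end{gather*}
We call a subsolution $v$ of \eqref{eq:crit} \emph{admissible} if
\begin{itemize}
\item[(a)] $v\le0$ on $\E$;
\item[(b)] $v\le u^0_H$ in $(-\infty,\yl)$, in case $P^+=0$;
\item[(c)] $v\le u^0_H$ in $(\yr,+\infty)$, in case $P^-=0$.
\end{itemize}

\begin{mainthm}\label{thm:1}
As $\lambda\to0^+$, the functions $u^\lambda_G$ converge locally uniformly in $\R$ to a solution $u^0_G$ of \eqref{eq:crit}. The limit is the largest admissible subsolution, and it is the pointwise supremum of the bounded admissible subsolutions.
\end{mainthm}

In \cite{CDD} the limit is described through the Mather measures of $G$, whose definition is recalled in Section~\ref{sec:mather}. Let $\sol$ be the set of bounded subsolutions $v$ of \eqref{eq:crit} which, if $c(G)=c_f(G)$, also satisfy
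\[
\int_{\R\times\R}v(x)\,d\tilde\mu(x,q)\le0\qquad\text{for every Mather measure $\tilde\mu$ of $G$.}
\]
Put $\E(H):=\{x:\min_pH(x,p)=c_f(H)\}$ and consider the condition
\begin{equation}\label{U}\tag{U}
u^0_H=\sup\{v:\ v\text{ is $1$-periodic},\ H(x,v')\le c(H),\ v\le0\text{ on }\E(H)\}.
\end{equation}

\begin{mainthm}\label{thm:2}
Exactly one of the following cases occurs.
\begin{itemize}
\item[\bf(I)] $c(G)>c(H)$. Then $c(G)=c_f(G)$, the limit $u^0_G$ is coercive, and $u^0_G=\sup_{v\in\sol}v$.
\smallskip
\item[\bf(II)] $c(G)=c(H)>c_f(H)$. Then $u^0_G$ is bounded, and either
\begin{itemize}
\item[\bf(A)] $P^+=0$ and $u^0_G=\sup\{v\in\sol:\ v\le u^0_H\text{ in }(-\infty,\yl)\}$, or
\item[\bf(B)] $P^-=0$ and $u^0_G=\sup\{v\in\sol:\ v\le u^0_H\text{ in }(\yr,+\infty)\}$.
\end{itemize}
\smallskip
\item[\bf(III)] $c(G)=c(H)=c_f(H)$. Then $c(G)=c_f(G)$ and $u^0_G$ is bounded. If \eqref{U} holds, then $u^0_G=\sup_{v\in\sol}v$.
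\end{itemize}
\end{mainthm}

These statements contain Theorems 1 and 2 of \cite{CDD}. In case (III), both results are proved there under \eqref{U}. Theorem~\ref{thm:1} shows that convergence holds without \eqref{U}, and gives the limit. The formula in (III) can be false without \eqref{U}, as the Appendix shows.

An example explains condition (b). Take $H(x,p)=|p+1|$ and $|V|\le1/2$. Then $c(G)=1$, $\E=\emptyset$, $P^+=0$, $u^0_H=0$, and
\[
u^\lambda_G(x)=\int_{-\infty}^xe^{\lambda(y-x)}V(y)\,dy\ \longrightarrow\ \int_{-\infty}^xV(y)\,dy .
\]
The limit is determined by its agreement with $u^0_H$ to the left of the perturbation.
\smallskip

The discounted approximation was used by Lions, Papanicolaou and Varadhan \cite{LPV} to solve the periodic cell problem. On a compact manifold, Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ} proved convergence of the whole family by showing that discounted occupation measures of optimal curves accumulate on Mather measures. Ni and Zavidovique \cite{NZ} recently gave a short alternative proof, in which the Mather measures come from time averages along truncated optimal curves.

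In the whole space, such measures may lose mass. Ishii and Siconolfi \cite{IS} work under a condition that prevents this, and Bardi and Kouhkouh \cite{BK} exploit the special structure of eikonal equations. The proof in \cite{CDD} treats (I), (II) and (III) separately. In the last two cases it constructs monotone optimal curves by approximation with Tonelli Hamiltonians, splits their occupation measures into an inner and an outer part, and handles the outer part by means of \cite{DFIZ}. Davini \cite{D} has since performed the splitting after the passage to the limit, which avoids monotone curves. He obtains convergence in every dimension for $V\le0$, and for $V\ge0$ under a further assumption on $u^0_H$. Our argument is one-dimensional and does not recover those results.

We replace the curves and the measures by one observation, Lemma~\ref{lem:key}. Suppose that $v$ and $\psi$ are bounded and that
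\begin{equation}\label{eq:pair}
G(x,v')\le c(G),\qquad \mu v+G(x,\psi')\le c(G)
\end{equation}
for a single $\mu>0$. After lowering $\psi$ by a constant, $(1-\lambda/\mu)v+(\lambda/\mu)\psi$ is a subsolution of \eqref{eq:disc} for every $\lambda\le\mu$. Hence $\liminf_{\lambda\to 0^+} u^\lambda_G\ge v$. The function $\psi$ need not be close to $v$, so on the line it can be built by prescribing its derivative piece by piece.

Forming convex combinations of subsolutions before applying comparison is a classical device, see Ishii \cite{I}. Systems of two inequalities resembling \eqref{eq:pair} are used in \cite{CGMQ} to describe the limit of $\lambda u^\lambda$ for control problems without controllability. We do not know of an earlier use of Lemma~\ref{lem:key} to prove convergence of $u^\lambda$ itself. The description of one-dimensional critical values by the means $P^\pm$ goes back to \cite{LPV}. From \cite{CDD} we take the form of conditions (b) and (c), the truncation of subsolutions by maxima and minima, and the link between Mather measures and $\E$. Everything we use is proved here, apart from the textbook facts (F1)--(F3) below.

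Section~\ref{sec:prelim} lists these facts and Section~\ref{sec:critical} compares the critical values. Theorem~\ref{thm:1} is proved in Section~\ref{sec:conv}, and Theorem~\ref{thm:2} is deduced from it in Section~\ref{sec:char}.

\numberwithin{equation}{section}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $c:=c(G)$ and call the subsolutions of \eqref{eq:crit} \emph{critical subsolutions}. Periodic means $1$-periodic, $\mean f:=\int_0^1f\,dx$, and $\osc f:=\sup f-\inf f$. Inequalities involving derivatives hold almost everywhere. Any statement proved for $G$ applies to $H$, by taking $V\equiv0$.

Let $F$ be $G$ or $H$. By continuity, convexity and periodicity, the coercivity of $F$ is uniform in $x$. Therefore
\[
m_F(x):=\min_pF(x,p)
\]
is continuous. Since $m_G=m_H-V$, both functions attain their maximum, and $\max m_H\le\max m_G$. Let $\hat p(x)$ be the least minimizer of $H(x,\cdot)$. It also minimizes $G(x,\cdot)$. For $a\ge\max m_F$ we write
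\[
\{p:\ F(x,p)\le a\}=[p^-_F(x,a),p^+_F(x,a)],\qquad p^\pm_F(x):=p^\pm_F(x,c).
\]
The functions $\hat p$ and $p_F^\pm(\cdot,a)$ are bounded and semicontinuous, hence Borel. As $a\downarrow a_0\ge\max m_F$, the endpoints converge monotonically to those at level $a_0$. If $F(x,p)<a$, then $p^-_F(x,a)<p<p^+_F(x,a)$.

Replacing $H(x,p)$ and $V(x)$ by $H(-x,-p)$ and $V(-x)$ reflects all solutions, and exchanges $P^+$ with $-P^-$ and (b) with (c). Statements about the case $P^-=0$ thus follow from those about $P^+=0$.

\subsection{Viscosity solutions}
Sub- and supersolutions are continuous and are meant in the viscosity sense. For $\lambda\ge0$ and $a\in\R$, the equation $\lambda u+F(x,u')=a$ on an open interval has the following properties, see \cite{BCD,B}.
\begin{itemize}
\item[(F1)] A function $u$ is a subsolution if and only if it is locally Lipschitz and $\lambda u+F(x,u')\le a$ a.e. In particular, the maximum and the minimum of two subsolutions are subsolutions.
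\item[(F2)] Subsolutions and solutions are stable under locally uniform limits, also when $\lambda$ and $a$ converge along the sequence. The supremum of an equi-bounded and equi-Lipschitz family of subsolutions is a subsolution.
\item[(F3)] If $\lambda>0$ and the interval is $\R$, every bounded subsolution lies below every bounded supersolution, and there is a unique bounded solution.
\end{itemize}
Comparison with constants gives $\lambda\|u^\lambda_G\|_\infty\le\sup_x|c-G(x,0)|$. By coercivity, the functions $u^\lambda_G$, $\lambda>0$, are therefore equi-Lipschitz.

\section{Critical values}\label{sec:critical}

\begin{prop}\label{prop:values}
The following hold.
\begin{itemize}
\item[(i)] $c_f(F)=\max m_F$ for $F=G,H$. In particular $c_f(H)\le c_f(G)\le c$.
\item[(ii)] $c=\max\{c(H),c_f(G)\}$, and there is a bounded critical subsolution.
\item[(iii)] $P^-\le0\le P^+$. If $c>c(H)$, both inequalities are strict. If $c=c(H)>c_f(H)$, exactly one of them is strict.
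\end{itemize}
\end{prop}

\begin{proof}
If there is a subsolution at level $a$, then $m_F\le a$ a.e., hence everywhere. A primitive of $\hat p$ is a subsolution at level $\max m_F$. This proves (i).

Let $a>c$ and let $v$ be a bounded subsolution of $G(x,v')=a$. For $n\in\N$,
\[
n\,\mean{p^-_H(\cdot,a)}\le v(\yr+n)-v(\yr)\le n\,\mean{p^+_H(\cdot,a)} .
\]
Dividing by $n$, and letting $n\to\infty$ and then $a\downarrow c$, we get $P^-\le0\le P^+$. So some convex combination of $p^-_H$ and $p^+_H$ has mean zero. Its primitive is a periodic subsolution of $H(x,u')=c$, whence $c(H)\le c$.

For $V\equiv0$, this construction yields a periodic $\phi$ with $H(x,\phi')\le c(H)$. A Lipschitz function with derivative $\hat p$ in $[\yl,\yr]$ and $\phi'$ elsewhere is bounded, and it is a subsolution for $G$ at the level $\max\{c(H),c_f(G)\}\le c$. This proves (ii).

If $c>c(H)$, then $p^-_H<\phi'<p^+_H$ a.e., so $P^-<0<P^+$. Finally, let $c=c(H)>c_f(H)$. Then $p^-_H<\hat p<p^+_H$, so $P^-<P^+$. Suppose that $P^-<0<P^+$. For a suitable sign and some $t\in(0,1]$, the function $t\hat p+(1-t)p^\pm_H$ has mean zero. Its primitive is a periodic subsolution for $H$ at the level $tc_f(H)+(1-t)c<c(H)$, which is impossible.
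\end{proof}

\section{Asymptotic convergence}\label{sec:conv}

\subsection{The basic inequality}

\begin{lemma}\label{lem:key}
Let $v$ and $\psi$ be bounded Lipschitz functions such that
\[
G(x,v')\le c\qquad\text{and}\qquad\mu v+G(x,\psi')\le c
\]
for some $\mu>0$. Then
\[
u^\lambda_G\ge v-\frac\lambda\mu\,\osc(\psi-v)\qquad\text{in $\R$, for all }\lambda\in(0,\mu].
\]
\end{lemma}

\begin{proof}
Add a constant to $\psi$ so that $\sup(\psi-v)=0$. Put $t:=\lambda/\mu$ and $w:=(1-t)v+t\psi$. Then $v-t\osc(\psi-v)\le w\le v$. By convexity,
\[
G(x,w')\le(1-t)c+t(c-\mu v)=c-\lambda v\le c-\lambda w .
\]
Hence $w\le u^\lambda_G$, by (F1) and (F3).
\end{proof}

\subsection{The periodic problem}
Let $u^\lambda_H$ be the bounded solution of $\lambda u+H(x,u')=c(H)$. By uniqueness, it is periodic.

\begin{prop}\label{prop:periodic}
As $\lambda\to0^+$, the functions $u^\lambda_H$ converge uniformly to a periodic solution $u^0_H$ of $H(x,u')=c(H)$. If $\eps,\mu>0$, no bounded Lipschitz function $\psi$ satisfies
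\begin{equation}\label{eq:impossible}
\mu\,(u^0_H+\eps)+H(x,\psi')\le c(H).
\end{equation}
\end{prop}

\begin{proof}
By Proposition~\ref{prop:values}, $H(x,u')=c(H)$ has a bounded nonpositive subsolution, and by (F3) it lies below every $u^\lambda_H$. Also $\min u^\lambda_H\le0$, since otherwise $u^\lambda_H$ would be a bounded subsolution at a level below $c(H)$. Being periodic and equi-Lipschitz, the functions $u^\lambda_H$ form a precompact family for uniform convergence. By (F2), the cluster points as $\lambda\to0^+$ solve $H(x,u')=c(H)$.

Let $u$ be a cluster point and $\eps>0$. There is $\mu>0$ with $u-\eps\le u^\mu_H$. Lemma~\ref{lem:key}, with $V\equiv0$, $v=u-\eps$ and $\psi=u^\mu_H$, gives $\liminf_{\lambda\to0^+}u^\lambda_H\ge u-\eps$. Thus any cluster point lies above any other, and the family converges.

If \eqref{eq:impossible} held, Lemma~\ref{lem:key} would give $u^0_H\ge u^0_H+\eps$.
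\end{proof}

\begin{remark}
Lemma~\ref{lem:key} and the second paragraph of this proof make no use of the dimension. With the classical compactness estimates of \cite{LPV}, they prove the convergence statement of \cite{DFIZ} on any flat torus.
\end{remark}

\subsection{Upper bounds}
From now on we fix a bounded critical subsolution $b$ with $b\le\min\{0,u^0_H\}$. It is admissible, and $b\le u^\lambda_G$ for all $\lambda>0$ by (F3).

Suppose that $P^+=0$. Then $c=c(H)$ by Proposition~\ref{prop:values}. Moreover $(u^0_H)'=p^+_H$ a.e., because $(u^0_H)'\le p^+_H$ and both sides have mean zero. Consequently, for every critical subsolution $v$,
\begin{equation}\label{eq:monotone}
P^+=0\ \Longrightarrow\ v-u^0_H\text{ is nonincreasing on $(-\infty,\yl]$ and on $[\yr,+\infty)$.}
\end{equation}

\begin{prop}\label{prop:upper}
The function $\limsup_{\lambda\to0^+}u^\lambda_G$ satisfies {\rm(a)}, {\rm(b)} and {\rm(c)}.
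\end{prop}

\begin{proof}
We have $\lambda u^\lambda_G+m_G\le c$ a.e., hence everywhere. So $u^\lambda_G\le0$ on $\E$, which gives (a). By symmetry, it remains to prove (b).

Let $P^+=0$, so that $c=c(H)$. Suppose that $u^{\lambda_k}_G(x_0)\ge u^0_H(x_0)+2\eps$ for some $x_0<\yl$, $\eps>0$ and $\lambda_k\to0^+$. Set $f:=u^0_H+\eps$ and $I:=[x_0-1,x_0]$. We shall construct a solution of \eqref{eq:impossible}.

The functions $u^{\lambda_k}_G-u^{\lambda_k}_G(x_0)$ are equi-Lipschitz, and they are subsolutions for $G$ at the levels $c+\lambda_k\|b\|_\infty$. A subsequence therefore converges uniformly on $I$ to a critical subsolution $v$ with $v(x_0)=0$. By \eqref{eq:monotone}, $v\ge u^0_H-u^0_H(x_0)$ on $I$. Hence $u^\lambda_G\ge f$ on $I$ for some $\lambda=\lambda_k$, which we fix.

By (F2) and the periodicity of $H$, the function
\[
W(x):=\sup\{u^\lambda_G(x-n):\ n=0,1,2,\dots\}
\]
satisfies $\lambda W+H(x,W')\le c$ in $(-\infty,\yl)$. Also $W\ge f$ on $I$, and $W(x_0)\ge W(x_0-1)$. The periodic extension $q$ of $W'|_I$ thus satisfies
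\begin{equation}\label{eq:q}
\lambda f+H(x,q(x))\le c\quad\text{a.e. in }\R,\qquad\qquad\mean q\ge0 .
\end{equation}

The function $f$ is positive on some interval, since otherwise $\psi=u^0_H$ would satisfy \eqref{eq:impossible}. On that interval \eqref{eq:q} gives $p^-_H<q<p^+_H$ a.e., so $P^-<P^+=0$. We can then choose $t\in(0,1]$ such that $tq+(1-t)p^-_H$ has mean zero. Its primitive $\psi$ is periodic, and by convexity
\[
t\lambda f+H(x,\psi')\le c .
\]
This is \eqref{eq:impossible} with $\mu=t\lambda$, contradicting Proposition~\ref{prop:periodic}.
\end{proof}

\subsection{Lower bounds}
We use the two critical subsolutions
\begin{equation}\label{eq:s}
s^\pm(x):=\int_0^xp^\pm_G(y)\,dy=P^\pm x+O(1).
\end{equation}

\begin{prop}\label{prop:lower}
Let $v$ be an admissible subsolution and $x_0\in\R$. There is a bounded admissible subsolution $w$ such that
\[
v(x_0)\le w(x_0)\le\liminf_{\lambda\to0^+}u^\lambda_G(x_0).
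\]
\end{prop}

\begin{proof}
Set
\[
v_1:=\min\{v,\ s^++K,\ s^-+K\},\qquad w:=\max\{v_1,b\},
\]
with $K$ so large that $v_1(x_0)=v(x_0)$. Then $w$ is a critical subsolution with $w(x_0)\ge v(x_0)$. It is admissible because $w\le\max\{v,b\}$.

Near $-\infty$ we have $v_1\le u^0_H$. This follows from (b) if $P^+=0$, and from \eqref{eq:s} if $P^+>0$. The same holds near $+\infty$, by (c) if $P^-=0$ and by \eqref{eq:s} if $P^-<0$. Hence $w\le u^0_H$ outside some interval $[-R,R]\supset[\yl,\yr]$. As $w\ge b$, the function $w$ is bounded.

Fix $\eps>0$. For $\mu>0$ small enough,
\begin{equation}\label{eq:mu}
\mu(w-\eps)+m_G\le c\quad\text{in }[-R,R],\qquad\qquad u^0_H-\eps\le u^\mu_H\quad\text{in }\R .
\end{equation}
The second inequality comes from Proposition~\ref{prop:periodic}. The first is clear where $w\le\eps$. By (a), the compact set $[-R,R]\cap\{w\ge\eps\}$ does not meet $\E$, so $c-m_G$ is bounded below there by a positive constant, and the inequality holds for small $\mu$.

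Let $\psi$ be a Lipschitz function with derivative $\hat p$ in $[-R,R]$ and $(u^\mu_H)'$ elsewhere. It is bounded, and
\[
\mu(w-\eps)+G(x,\psi')\le c .
\]
Indeed, in $[-R,R]$ this is the first inequality in \eqref{eq:mu}. Outside $[-R,R]$, the left-hand side is at most $\mu u^\mu_H+H(x,(u^\mu_H)')\le c(H)\le c$. Lemma~\ref{lem:key}, applied to $w-\eps$, gives $\liminf_{\lambda\to0^+}u^\lambda_G\ge w-\eps$, and $\eps$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
If $\E=\emptyset$, then $c>c_f(G)\ge c_f(H)$. In this case Proposition~\ref{prop:values} gives $c=c(H)$, and then $P^+P^-=0$. So at least one of the conditions (a), (b), (c) is not void, and by Proposition~\ref{prop:upper} the function $\limsup_{\lambda\to0^+}u^\lambda_G$ is finite at some point.

The functions $u^\lambda_G$ are equi-Lipschitz and lie above $b$. Hence every sequence $\lambda_k\to0^+$ has a subsequence along which they converge locally uniformly. The limit $u$ solves \eqref{eq:crit} by (F2). It is admissible by Proposition~\ref{prop:upper}, and it lies above every admissible subsolution by Proposition~\ref{prop:lower}. So $u$ is the largest admissible subsolution, whatever the subsequence, and the whole family converges. The last assertion is Proposition~\ref{prop:lower} with $v=u$.
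\end{proof}

\section{Characterization of the limit}\label{sec:char}

We now prove Theorem~\ref{thm:2}. Since $c\ge c(H)\ge c_f(H)$, exactly one of the three cases occurs.

\subsection{Mather measures}\label{sec:mather}
Let $L_G(x,q):=\sup_p\{pq-G(x,p)\}\in(-\infty,+\infty]$. A Borel probability measure $\tilde\mu$ on $\R\times\R$ is \emph{closed} if $\int|q|\,d\tilde\mu<\infty$ and $\int\varphi'(x)q\,d\tilde\mu=0$ for every bounded Lipschitz $\varphi\in C^1(\R)$. A \emph{Mather measure} of $G$ is a minimizer of $\int L_G\,d\tilde\mu$ among closed measures.

\begin{lemma}\label{lem:mather}
$\sol$ is the set of bounded critical subsolutions satisfying {\rm(a)}.
\end{lemma}

\begin{proof}
If $c>c_f(G)$, then $\E=\emptyset$ and both constraints are void. Let $c=c_f(G)$, so that $\E$ is the nonempty set of maximum points of $m_G$.

Let $\tilde\mu$ be closed. A primitive of a function in $C_c(\R)$ is an allowed test function, so the finite signed measure $B\mapsto\int_{B\times\R}q\,d\tilde\mu$ vanishes. In particular $\int\hat p(x)q\,d\tilde\mu=0$. Since $L_G(x,q)\ge\hat p(x)q-m_G(x)$, we get
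\[
\int L_G\,d\tilde\mu\ge-\int m_G(x)\,d\tilde\mu\ge-c .
\]
For $y\in\E$, the closed measure $\delta_{(y,0)}$ gives equality, because $L_G(y,0)=-m_G(y)$. So these Dirac masses are Mather measures, and every Mather measure is concentrated on $\E\times\R$. The lemma follows.
\end{proof}

\subsection{The case $c(G)>c(H)$}
By Proposition~\ref{prop:values}, $c=c_f(G)$ and $P^-<0<P^+$. Conditions (b) and (c) are void, so Theorem~\ref{thm:1} and Lemma~\ref{lem:mather} give $u^0_G=\sup_{v\in\sol}v$. Since $m_H\le c(H)<c$, the set $\E$ is contained in $\supp V$. Hence $s^+-K$ and $s^--K$ are admissible for large $K$, and $u^0_G\ge\max\{s^+,s^-\}-K$. By \eqref{eq:s}, $u^0_G$ is coercive.

\subsection{The case $c(G)=c(H)>c_f(H)$}
By Proposition~\ref{prop:values}, exactly one of $P^+$ and $P^-$ vanishes. By symmetry, let it be $P^+$. Then (c) is void, and Theorem~\ref{thm:1} and Lemma~\ref{lem:mather} give the formula in (A). The limit lies above $b$. It is bounded from above near $-\infty$ by (b), and near $+\infty$ by \eqref{eq:monotone}.

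\subsection{The case $c(G)=c(H)=c_f(H)$}
By Proposition~\ref{prop:values}(i), $c=c_f(G)$. The set $\E(H)$ is nonempty, closed and periodic, and it coincides with $\E$ outside $[\yl,\yr]$. Every point is thus within a fixed distance of $\E$. Since $u^0_G$ is Lipschitz, nonpositive on $\E$ and above $b$, it is bounded.

Assume \eqref{U}. There is $y\in\E(H)$ with $u^0_H(y)\ge0$, for otherwise $u^0_H+\eps$ would belong to the family in \eqref{U} for small $\eps>0$. Let $v\in\sol$. If $P^+=0$ and $x<\yl$, choose $n\in\N$ with $y-n<x$. Then $y-n\in\E$, and \eqref{eq:monotone} gives
\[
(v-u^0_H)(x)\le(v-u^0_H)(y-n)\le0 .
\]
So $v$ satisfies (b), and by symmetry (c). Therefore $\sol$ is the set of bounded admissible subsolutions, and $u^0_G=\sup_{v\in\sol}v$ by Theorem~\ref{thm:1}. This completes the proof of Theorem~\ref{thm:2}.\qed

\appendix
\section{}

The Appendix of \cite{CDD} contains an example, due to Zavidovique, in which \eqref{U} fails. The following shorter one shows that \eqref{U} cannot be dropped from the formula in (III). Take $V\equiv0$ and
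\[
H(x,p):=|p-g'(x)+g(x)|-g(x),\qquad g(x):=1-\cos2\pi x .
\]
Then $m_H=-g$ and $H(x,g')=0$. Hence $c(H)=c_f(H)=0$, $\E=\Z$, and $g\in\sol$. On the other hand $H(x,p)\ge p-g'(x)$, so
\[
\lambda u^\lambda_H+(u^\lambda_H)'-g'\le0 .
\]
Integrating over a period gives $\mean{u^\lambda_H}\le0$. Thus $\mean{u^0_H}\le0<\mean g$, and the limit is not $\sup_{v\in\sol}v$.

\end{document}
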